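# Universality of 1-Lipschitz Set, Image and Graph Networks via Dirichlet Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network whose layers are all non-expansive is 1-Lipschitz by construction. For fully connected networks, whose input has a fixed dimension, this certificate has recently been shown to cost no expressive power. We settle the corresponding question, in Euclidean norms, for networks that share their weights across tokens, pixels or nodes and must work for inputs of every size. Networks with mean pooling approximate every continuous non-expansive in-context map, uniformly in the number of tokens. Analogous results hold for convolutional networks, and for message-passing networks that keep their state on directed edges. In contrast, networks built from polynomial graph filters are not universal, even when their certified constant may exceed the true one by an arbitrary fixed factor. These results rest on a Stone-Weierstraß-type theorem for arbitrary linear aggregations: a network can approximately turn one signal into another precisely when doing so increases none of the *Dirichlet energies* that the aggregations respect.

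## 1 Introduction

Lipschitz bounds are a standard means of guaranteeing that a neural network is robust. As the exact Lipschitz constant is hard to compute, one usually constrains each layer to be non-expansive, and it is then a basic question whether all non-expansive maps can still be approximated. The first answers were based on the lattice version of the Stone-Weierstraß theorem and concerned real-valued maps [1, 14]. Very recently, Goujon [12] and Murari, Furuya and Schönlieb [15] have answered the question positively for vector-valued maps between Euclidean spaces.

These theorems concern *fully connected* networks. Networks on sets, images and graphs instead apply the same weights at every position, and positions communicate only through a few *aggregations*, such as pooling or averaging over neighbours. The same network is applied to inputs of all sizes, so an approximation theorem should be uniform in the size. Furuya, Murari and Schönlieb [10] prove such a theorem for real-valued transformers, but obtain the prescribed Lipschitz constants by intersecting their class of networks with the class of targets. They raise the problem of finding in-context layers that retain universality and have explicit, tractable Lipschitz bounds.

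We solve this problem for the Euclidean norm on the array of all tokens, along with its analogues for images and graphs. Every layer of our networks has Lipschitz constant at most 1 on inputs of every size, and outputs may be vector-valued. Mean pooling suffices on sets (Theorem 14), unit translations suffice on images (Theorem 16), and two reflections on directed edges suffice on graphs (Theorem 18). On graphs the choice of architecture matters. We exhibit a non-expansive map of radius $r$ that networks built from polynomial graph filters can approximate only if their certified constant exceeds $r/4$ (Theorem 20).

Technically, we replace the two-point condition of the lattice Stone-Weierstraß theorem by a family of inequalities between Dirichlet energies (Theorem 11). In the positive cases, each such energy describes two inputs placed on a common set, image or graph, so its inequality follows from non-expansiveness of the target. Graph filters respect additional energies, and one of these yields the counterexample.

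All proofs are collected in the appendix.

**Related work.** The closest results are [10, 12, 15]. We take the closure properties in Lemma 2 and the notion of reachability from [12]. The device of reusing an auxiliary signal on many rescaled copies of the input occurs in [15, Propositions 3.2 and 3.3], and earlier in quantum query algorithms [2]. In [15] the auxiliary signal is constructed from a Kirszbraun extension, which gives size bounds. We obtain it by separation, which gives no bounds but works in the presence of aggregations. Dualities of this kind between catalytic conversions and additive monotones are known in resource theories [8] and circuit complexity [16]. Our identification of the monotones is the classical argument of Beurling and Deny [3].

We view token arrays as measures, as in [9, 10]. In [10] changes of the context are measured in the Wasserstein distance $W_1$, whereas the Euclidean norm leads to $W_2$, so the two classes of targets differ. Hong et al. [13] approximate real-valued functions on sets of bounded size by Deep Sets that are Lipschitz for a metric depending on the feature map. Without Lipschitz constraints, universality of graph networks on spaces of iterated measures is known [4, 6]. Cai and Wang [5] use the Dirichlet energy of a graph to explain over-smoothing; we use the same energy as an obstruction to approximation.

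## 2 Preliminaries

All compact spaces are non-empty and metrizable. We write $C(Z)$ for the continuous real functions on $Z$, $\mathcal P(Z)$ for the Borel probability measures with the weak topology, and $|\cdot|$ for the Euclidean norm.

Let $\Omega$ be compact, let $\pi\in\mathcal P(\Omega)$, and let $H$ be the real Hilbert space $L^2(\pi)$. A ***signal*** with $n$ channels is an element $u\in H^n$, with norm given by $\|u\|^2=\int|u|^2\,d\pi$. We write $(u,v)$ for the concatenation of signals. Operators on $H$ act on signals channel by channel.

**Definition 1.** Let $\mathcal A$ be a set of linear contractions $A\colon H^a\to H^b$, called ***aggregations***. An ***$\mathcal A$-network*** is a finite composite of ***gates*** of the following kinds:

1. an affine map $u\mapsto Wu+c$, where the real matrix $W$ has spectral norm at most 1 and $c$ is a constant vector;
2. the map $g\mapsto\max(g,0)$, applied to the first channel;
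3. an aggregation $A\in\mathcal A$, applied to the first $a$ channels.

Gates of the last two kinds leave the other channels unchanged. Every network is non-expansive, and affine gates can permute channels, discard them, or add constant ones.

**Lemma 2.** *If $N,N'$ are networks and $t>0$, then $(u,v)\mapsto(N(u),N'(v))$ and $u\mapsto tN(u/t)$ are networks. Convex combinations of networks of the same type are networks.*

**Example 3.**

1. *Fully connected networks* are the $\varnothing$-networks.

2. Let $\Omega=\{1,\dots,\ell\}$ carry the uniform measure, and let $\Pi$ replace a function by its mean. *Pooling networks* have the reflection $S=2\Pi-I$ as their only aggregation. They are instances of Deep Sets [19]. By Lemma 2, $\Pi$ is itself a pooling network.

3. Let $\Omega=(\mathbb Z/\ell)^k$ carry the uniform measure. *Convolutional networks* have the $2k$ unit translations as aggregations.

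4. A *graph* $G$ is a finite set $V$ with a symmetric probability measure $w$ on $V\times V$ whose marginal $\pi$ is positive. Its averaging operator is $P(v,v')=w(v,v')/\pi(v)$, and node features are measured in $L^2(\pi)$. For a simple graph without isolated nodes, $w$ is uniform on the directed edges.

   *Edge networks* operate on $L^2(w)$, with aggregations $R$ and $S=2\Pi-I$, where
   $$Rg(v,v')=g(v',v),\qquad \Pi g(v,v')=\sum_{v''}P(v,v'')\,g(v,v'').$$
   Node features $x$ enter as the signal $(v,v')\mapsto x(v)$, and a final application of $\Pi$ returns node features. States on directed edges are familiar from belief-propagation networks [7], and $R,S$ are the reflections underlying Szegedy's quantum walk [18].

5. *Node networks* on a graph operate on $L^2(\pi)$. Their aggregations are all polynomial filters $u\mapsto\sum_jW_jP^ju$, with real matrices $W_j$, that are contractions.

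In clauses 2–4, a network is a list of gates that does not refer to $\ell$ or $G$. It is therefore defined, and non-expansive, on all inputs at once.

**Remark 4.** In clauses 2–4, inputs with values in a fixed compact set produce intermediate signals that are bounded independently of $\ell$ and $G$. On such inputs the second kind of gate can be simulated by a ReLU layer on all channels, by shifting the other channels up and back down. It can also be simulated by a MaxMin layer [1], by pairing the first channel with 0 and each other channel with a large negative constant. Moreover, every contraction matrix is a corner of an orthogonal matrix. Hence all linear layers can be taken to be orthogonal, apart from an initial padding and a final projection.

## 3 Dirichlet Energies and Couplings

A ***Markov operator*** is, for us, a bounded self-adjoint operator $K$ on $H$ that preserves non-negativity and satisfies $K1=1$. The formula
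$$\int g(\omega)h(\omega')\,d\kappa(\omega,\omega')=\langle g,Kh\rangle$$
sets up a bijection between Markov operators and ***couplings***, by which we mean symmetric measures $\kappa\in\mathcal P(\Omega\times\Omega)$ with marginals $\pi$ (see e.g. [11]).

**Definition 5.** The ***energy*** of a Markov operator $K$ with coupling $\kappa$ is
$$E_K(u)=\sum_i\langle u_i,(I-K)u_i\rangle=\frac12\int|u(\omega)-u(\omega')|^2\,d\kappa. \tag{1}$$
It is ***$\mathcal A$-admissible*** if $E_K(Au)\le E_K(u)$ for all $A\in\mathcal A$ and all $u$.

Note that $\sqrt{E_K}$ is a seminorm bounded by $\sqrt2\,\|\cdot\|$. Admissible energies limit what networks can compute:

**Proposition 6.** *If $E_K$ is $\mathcal A$-admissible, then $E_K(N(u))\le E_K(u)$ for every $\mathcal A$-network $N$ and every signal $u$.*

In our examples, admissibility amounts to commutation, which in turn constrains the coupling. Table 1 anticipates the outcome.

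**Lemma 7.** *Let $K$ be a Markov operator with coupling $\kappa$.*

1. *If $A\colon H^a\to H^b$ is a matrix of bounded operators that commute with $K$, then $E_K(Au)\le\|A\|^2E_K(u)$.*
2. *For an orthogonal operator $U$ on $H$, the energy $E_K$ is $\{U,U^{-1}\}$-admissible iff $KU=UK$.*
3. *If $K$ commutes with $g\mapsto g\circ\sigma$ for a measure-preserving homeomorphism $\sigma$, then $\kappa$ is invariant under $\sigma\times\sigma$.*
4. *If $K$ commutes with the conditional expectation $\Pi$ onto a $\sigma$-algebra $\mathcal F$, then $\mathbb E_\kappa[g(\omega)\mid\mathcal F\otimes\mathcal F]=(\Pi g)(\omega)$ for all $g\in H$, and likewise for $\omega'$.*

| Networks | Aggregations | Admissible energies compare |
|---|---|---|
| fully connected | none | two input vectors |
| pooling | $S$ | two token arrays, along a transport plan |
| convolutional | translations | two jointly stationary images |
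| edge | $R,S$ | two feature maps on a common graph |
| node | polynomial filters | the two ends of a step of any Markov operator commuting with $P$ |

**Table 1.** Admissible energies for the architectures of Example 3.

## 4 A Stone-Weierstraß-Type Theorem

We fix $\Omega$, $\pi$ and $\mathcal A$, and establish a converse of Proposition 6.

**Definition 8.** A signal $v$ is ***reachable*** from $u$, written $u\rightsquigarrow v$, if $\inf_N\|N(u)-v\|=0$, where $N$ ranges over the $\mathcal A$-networks. The ***Gram operator*** of $u$ is the operator $\Gamma(u)$ on $H$ given by $\Gamma(u)h=\sum_i\langle u_i,h\rangle u_i$.

Reachability is transitive because networks are non-expansive. By Lemma 2 it is stable under concatenation and positive scaling. Since $\Gamma(u,v)=\Gamma(u)+\Gamma(v)$ and $\Gamma(tu)=t^2\Gamma(u)$, the set
$$\mathcal C=\{\Gamma(u)-\Gamma(v)\mid u\rightsquigarrow v\}$$
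is a convex cone in the space of self-adjoint operators of finite rank. We equip this space with the trace norm. The first step is that neither taking differences nor taking the closure loses information.

**Lemma 9.** *If $\Gamma(x)-\Gamma(f)$ lies in the closure of $\mathcal C$, then $x\rightsquigarrow f$.*

The second step identifies the dual cone.

**Lemma 10.** *Let $L$ be a bounded self-adjoint operator on $H$, and put $q(u)=\sum_i\langle u_i,Lu_i\rangle$. If $u\rightsquigarrow v$ always implies $q(v)\le q(u)$, then $q$ is a positive multiple of an $\mathcal A$-admissible energy.*

Together, these lemmas give our main technical result.

**Theorem 11 (Density theorem).** *For signals $x\in H^n$ and $f\in H^m$, we have $x\rightsquigarrow f$ iff $E_K(f)\le E_K(x)$ for every $\mathcal A$-admissible energy $E_K$.*

For $\mathcal A=\varnothing$ and a finite uniform $\Omega$, the condition says that $|f(\omega)-f(\omega')|\le|x(\omega)-x(\omega')|$ for all $\omega,\omega'$. We thus recover the interpolation results behind [12, 15].

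## 5 Uniform Approximation

To find one network for inputs of all sizes, we represent the inputs by measures on a single compact space.

**Definition 12.** A ***model*** consists of a compact space $\Omega$, a set $\mathcal U$ of invertible linear operators on $C(\Omega)$ that is closed under inverses, and a non-empty compact convex set $\mathcal M\subseteq\mathcal P(\Omega)$, such that $\|Ug\|_{L^2(\pi)}=\|g\|_{L^2(\pi)}$ for all $U\in\mathcal U$, $g\in C(\Omega)$ and $\pi\in\mathcal M$.

For each $\pi\in\mathcal M$, the members of $\mathcal U$ extend to orthogonal operators on $L^2(\pi)$. A ***joining*** is a coupling of some $\pi\in\mathcal M$ whose Markov operator commutes with all of them. Note that $\mathcal U$-networks map continuous signals to continuous signals, independently of $\pi$.

**Theorem 13.** *Given a model, let $X\in C(\Omega)^n$ and $f\in C(\Omega)^m$ satisfy*
$$\int|f(\omega)-f(\omega')|^2\,d\kappa\le\int|X(\omega)-X(\omega')|^2\,d\kappa \tag{2}$$
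*for every joining $\kappa$. Then for every $\varepsilon>0$ there is a $\mathcal U$-network $N$ such that $\|N(X)-f\|_{L^2(\pi)}\le\varepsilon$ for all $\pi\in\mathcal M$.*

## 6 Examples: Sets, Images and Graphs

We return to clauses 2–5 of Example 3. Input features range over a compact set $Q\subseteq\mathbb R^n$.

**2. (Pooling networks).** An *in-context map* is a continuous map $F\colon\mathcal P(Q)\times Q\to\mathbb R^m$. It transforms an array $x\in Q^\ell$ into $(F(\mu_x,x_i))_{i\le\ell}$, where $\mu_x=\frac1\ell\sum_i\delta_{x_i}$. Unmasked softmax transformers are examples [9]. A pooling network $N$ also defines an in-context map, obtained by running it on the signal $X(\mu,y)=y$ with
$$\Pi g(\mu,y)=\int g(\mu,y')\,d\mu(y').$$
On arrays, this agrees with Example 3.

**Theorem 14.** *For an in-context map $F$, the following are equivalent.*

1. *For every $\ell$, the induced map $Q^\ell\to(\mathbb R^m)^\ell$ is non-expansive in the Euclidean norms.*
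2. *For every $\varepsilon>0$ there is a pooling network $N$ with $|N(\mu,y)-F(\mu,y)|\le\varepsilon$ for all $\mu\in\mathcal P(Q)$ and $y\in Q$.*

Thus a transformer that happens to be non-expansive can be approximated by a network without attention whose Lipschitz bound is evident layer by layer. The theorem also covers maps of a context and a separate query.

**Corollary 15.** *Let $Q'\subseteq\mathbb R^{n'}$ be compact and convex, and let $\Phi\colon\mathcal P(Q)\times Q'\to\mathbb R^m$ satisfy*
$$|\Phi(\mu,z)-\Phi(\mu',z')|^2\le W_2(\mu,\mu')^2+|z-z'|^2.$$
*Then $\Phi$ is a uniform limit of maps that append $z$ to every token, apply a pooling network, and average the outputs. All these maps satisfy the same inequality.*

**3. (Convolutional networks).** A continuous map $F\colon Q^{\mathbb Z^k}\to\mathbb R^m$ acts on images $x\colon(\mathbb Z/\ell)^k\to Q$, viewed as periodic functions, by $F_\ell(x)(i)=F(x(i+\cdot))$. This covers all continuous translation-equivariant rules with a bounded receptive field.

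**Theorem 16.** *The maps $F_\ell$ are all non-expansive iff for every $\varepsilon>0$ there is a convolutional network $N$ with $\|N(x)-F_\ell(x)\|\le\varepsilon$ for all $\ell$ and all images $x$.*

Here the error is the root mean square over pixels. This is the least surprising instance, since a torus can be cut into bounded blocks with relatively small boundary. Sets and expander graphs have no such decomposition.

**4. (Edge networks).** The targets are the continuous functions of iterated neighbourhood distributions [4, 6]. Put $\Theta_0=Q$ and $\Theta_{h+1}=Q\times\mathcal P(\Theta_h)$. The projection $\Theta_1\to\Theta_0$ induces maps $\Theta_{h+1}\to\Theta_h$ by pushing measures forward. Let $\Theta$ be the inverse limit, which is compact.

Each $s\in\Theta$ has a feature $X(s)\in Q$ and, by Kolmogorov's extension theorem, a neighbour distribution $\tau(s)\in\mathcal P(\Theta)$. Both depend continuously on $s$, so $\mathbf Pg(s)=\int g\,d\tau(s)$ defines an operator on $C(\Theta)$. The following fact is standard.

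**Lemma 17.** *The only closed unital subalgebra of $C(\Theta)$ that contains the coordinates of $X$ and is stable under $\mathbf P$ is $C(\Theta)$.*

Hence the elements of $C(\Theta)^m$ are exactly the uniform limits of unconstrained message-passing networks with mean aggregation. Features $x\colon V\to Q$ on a graph $G$ determine a map $\theta_x\colon V\to\Theta$ with components
$$\theta^0_x=x,\qquad\theta_x^{h+1}(v)=\bigl(x(v),(\theta^h_x)_*P(v,\cdot)\bigr).$$
It satisfies
$$X\circ\theta_x=x,\qquad(\mathbf Pg)\circ\theta_x=P(g\circ\theta_x). \tag{3}$$
A map $F\in C(\Theta)^m$ acts on $G$ by $F_G(x)=F\circ\theta_x$.

**Theorem 18.** *For $F\in C(\Theta)^m$, the following are equivalent.*

1. *$F_G$ is non-expansive for every simple graph $G$ without isolated nodes.*
2. *$F_G$ is non-expansive for every graph $G$.*
3. *For every $\varepsilon>0$ there is an edge network $N$ with $\|N(x)-F_G(x)\|\le\varepsilon$ for all graphs $G$ and all features $x\colon V\to Q$.*

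No bound on the number of nodes or on their degrees is needed.

**5. (Node networks).** Theorem 11 also determines the power of node networks on a given graph.

**Proposition 19.** *A signal $f$ is reachable from $x$ by node networks iff $E_K(f)\le E_K(x)$ for every Markov operator $K$ that commutes with $P$.*

One such operator is $P$ itself, and non-expansive maps need not respect its energy. Let $Q=[-1,1]$ and $r\ge2$, and let $c_r$ be the Chebyshev polynomial of degree $r-1$ with $c_r(\cos\alpha)\sin\alpha=\sin(r\alpha)$. Define
$$F^r_G(x)=\sqrt{P(z^2)-(Pz)^2},\qquad z=c_r(P)x.$$
This is the standard deviation of $z$ over the neighbours of a node, so it has radius $r$. The same formula with $\mathbf P$ and $X$ defines $F^r\in C(\Theta)$.

Consider composites of polynomial filters and of Lipschitz maps applied at each node. We say that such a composite has *bound* $C$ on $G$ if the product of the operator norms and Lipschitz constants is at most $C$. Node networks have bound 1.

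**Theorem 20.** *The map $F^r_G$ is non-expansive for every graph $G$. However, there are a graph $G$ and features $x\colon V\to Q$ such that $\|N(x)-F^r_G(x)\|>1/4$ for every composite $N$ with bound $r/4$ on $G$. One can take $G$ to be a weighted path on four nodes, or a simple graph.*

So no fixed relaxation of the bound makes node networks universal, whereas edge networks approximate every $F^r$ with Lipschitz constant 1.

## 7 Conclusions and Further Work

We have characterized, by Dirichlet energies, the signals that layerwise non-expansive networks with given linear aggregations can approximate. It follows that the layerwise certificate costs no expressive power for pooling, convolutional and edge networks, uniformly in the input size, while its cost is unbounded for polynomial graph filters.

Our proofs use separation and compactness, and give no bounds on width or depth. On images and graphs we control the root-mean-square error, and we do not know whether Theorem 18 holds for the maximal error over nodes. Other open cases are sum aggregation and a certified vector-valued theorem for the $W_1$-Lipschitz class of [10].

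## A Appendix: Omitted Proofs

### A.1 Proof of Lemma 2

A gate extended by the identity on further channels is again a gate. Together with permutations of channels, this gives parallel composition. Rescaling multiplies the constants $c$ by $t$ and leaves everything else unchanged.

For $0<\lambda<1$, apply the isometry $u\mapsto(\sqrt\lambda\,u,\sqrt{1-\lambda}\,u)$, followed by rescaled copies of $N$ and $N'$ in parallel. This yields $(\sqrt\lambda\,N(u),\sqrt{1-\lambda}\,N'(u))$. The contraction $(v,v')\mapsto\sqrt\lambda\,v+\sqrt{1-\lambda}\,v'$ then gives $\lambda N(u)+(1-\lambda)N'(u)$. ∎

### A.2 Proof of Proposition 6

Gates of the first two kinds apply one non-expansive map at every point, so by (1) they do not increase $E_K$. For the third kind, use admissibility and additivity of $E_K$ over channels. ∎

### A.3 Proof of Lemma 7

1. The operator $B=(I-K)^{1/2}$ commutes with the entries of $A$. Hence $E_K(Au)=\|ABu\|^2\le\|A\|^2E_K(u)$.
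2. Admissibility is equivalent to $E_K(Ug)=E_K(g)$ for all $g$, that is, to $U^*KU=K$.
3. With $Ug=g\circ\sigma$, we have $\int g(\sigma\omega)h(\sigma\omega')\,d\kappa=\langle Ug,KUh\rangle=\langle g,Kh\rangle$.
4. Let $a,b$ be bounded and $\mathcal F$-measurable. Then $Kb=\Pi Kb$ is $\mathcal F$-measurable, so
$$\int a(\omega)g(\omega)b(\omega')\,d\kappa=\langle ag,Kb\rangle=\langle a\,\Pi g,Kb\rangle=\int a(\omega)\,\Pi g(\omega)\,b(\omega')\,d\kappa.$$
Rectangles generate $\mathcal F\otimes\mathcal F$, which gives the claim for $\omega$. The claim for $\omega'$ follows by symmetry. ∎

### A.4 Proof of Lemma 9

We first record two observations.

**Lemma A.1.**

1. *If $\Gamma(u)=\Gamma(v)$, then $u\rightsquigarrow v$.*
2. *If $(x,b)\rightsquigarrow f$, then $\inf_N\|N(x)-f\|\le\|b\|$.*

*Proof.* For $h\in H$, the vectors $(\langle u_i,h\rangle)_i$ and $(\langle v_j,h\rangle)_j$ both have squared length $\langle h,\Gamma(u)h\rangle$. Sending the first to the second is therefore a well-defined linear isometry on a subspace. Extending it by zero on the orthogonal complement gives a contraction $W$ with $v=Wu$.

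For the second claim, $x\mapsto N(x,0)$ is a network whenever $N$ is, and $\|N(x,0)-N(x,b)\|\le\|b\|$. ∎

Let $\varepsilon>0$, and choose $u\rightsquigarrow v$ such that
$$D=\Gamma(x)-\Gamma(f)-\Gamma(u)+\Gamma(v)$$
has trace norm at most $\varepsilon^2$. Diagonalizing $D$ gives signals $a,b$ with $D=\Gamma(a)-\Gamma(b)$ and $\|b\|\le\varepsilon$. Put $y=(x,b)$. Then $\Gamma(y,v)=\Gamma(f,a,u)$, so
$$(y,v)\rightsquigarrow(f,a,u)\rightsquigarrow(f,u)\rightsquigarrow(f,v).$$
The auxiliary signal $v$ is returned and can be used again. Applying this conversion $M$ times and then discarding $v$ gives
$$(\underbrace{y,\dots,y}_{M},v)\rightsquigarrow(\underbrace{f,\dots,f}_{M}).$$
Multiply both sides by $M^{-1/2}$. The left side then has the same Gram operator as $(y,M^{-1/2}v)$, and the right side has the same Gram operator as $f$. Thus $(x,b,M^{-1/2}v)\rightsquigarrow f$, and Lemma A.1 gives
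$$\inf_N\|N(x)-f\|^2\le\varepsilon^2+\|v\|^2/M.$$
Let $M\to\infty$, and then $\varepsilon\to0$. ∎

### A.5 Proof of Lemma 10

Since $g\rightsquigarrow0$ for all $g\in H$, the operator $L$ is positive semidefinite. Since $0\rightsquigarrow1$, we have $\langle1,L1\rangle=0$, and hence $L1=0$.

Let $Y,Z\subseteq\Omega$ be disjoint Borel sets, and let $t>0$. The ReLU gate gives $1_Y-t1_Z\rightsquigarrow1_Y$, so
$$q(1_Y)\le q(1_Y)-2t\langle1_Y,L1_Z\rangle+t^2q(1_Z).$$
Cancelling $q(1_Y)$, dividing by $t$ and letting $t\to0$ shows that $\langle1_Y,L1_Z\rangle\le0$.

Take $c>\|L\|$ and put $K=I-L/c$. Then $K1=1$, and $\langle1_Y,K1_Z\rangle\ge0$ whenever $Y$ and $Z$ are disjoint or equal. Writing two non-negative simple functions $g,h$ over a common partition, we get $\langle g,Kh\rangle\ge0$. By density, $K$ preserves non-negativity. Thus $K$ is a Markov operator and $q=cE_K$. The energy is admissible because $u\rightsquigarrow Au$ for all $A\in\mathcal A$. ∎

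### A.6 Proof of Theorem 11

Necessity follows from Proposition 6 and continuity of $E_K$.

Conversely, suppose that $f$ is not reachable from $x$. By Lemma 9 and the Hahn-Banach theorem, some continuous linear functional $\varphi$ is non-negative on $\mathcal C$ and negative at $\Gamma(x)-\Gamma(f)$. The symmetric bilinear form
$$(g,h)\mapsto\varphi\bigl(\tfrac12(\langle g,\cdot\rangle h+\langle h,\cdot\rangle g)\bigr)$$
is bounded by $\|\varphi\|\,\|g\|\,\|h\|$. It therefore equals $\langle g,Lh\rangle$ for a bounded self-adjoint operator $L$. The associated form $q(u)=\varphi(\Gamma(u))$ satisfies the hypothesis of Lemma 10, and $q(x)<q(f)$. So some admissible energy has $E_K(x)<E_K(f)$. ∎

### A.7 Proof of Theorem 13

By Lemma 2, the outputs $N(X)$ form a convex set $\mathcal O\subseteq C(\Omega)^m$. The function $e(g,\pi)=\int|g-f|^2\,d\pi$ is continuous and convex in $g$, and continuous and affine in $\pi$. For such a function, with $\mathcal M$ compact and convex, the minimax theorem [17] states that
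$$\inf_{g\in\mathcal O}\sup_{\pi\in\mathcal M}e(g,\pi)=\sup_{\pi\in\mathcal M}\inf_{g\in\mathcal O}e(g,\pi).$$
For fixed $\pi$, the admissible energies are those of the joinings of $\pi$, by Lemma 7(2). Hence (2) and Theorem 11 show that the right side is 0. ∎

### A.8 Proof of Theorem 14

Clause 2 implies clause 1 because limits of non-expansive maps are non-expansive. Assume clause 1. Then every $\gamma\in\mathcal P(Q\times Q)$, with marginals $\mu,\mu'$, satisfies
$$\int|F(\mu,y)-F(\mu',y')|^2\,d\gamma\le\int|y-y'|^2\,d\gamma. \tag{4}$$
Indeed, this is clause 1 when $\gamma$ is empirical, empirical measures are dense, and both sides are continuous in $\gamma$.

*Approximation in the mean.* Let $\Omega=\mathcal P(Q)\times Q$ and $\mathcal U=\{S\}$. Let $\mathcal M$ consist of the measures $\int\delta_\mu\otimes\mu\,d\nu(\mu)$ with $\nu\in\mathcal P(\mathcal P(Q))$. This set is a continuous affine image of a compact convex set. Under each of its members, $\Pi$ is the conditional expectation given $\mu$, so the involution $S$ is isometric. We thus have a model.

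Given a joining $\kappa$, let $\gamma$ be the conditional law of $(y,y')$ given $(\mu,\mu')$. Lemma 7(4), applied to a countable dense subset of $C(Q)$, shows that $\gamma$ almost surely has marginals $\mu$ and $\mu'$. Integrating (4) gives (2). By Theorem 13, for every $\eta>0$ there is therefore a pooling network $N$ with
$$\int|N(\mu,y)-F(\mu,y)|^2\,d\mu(y)\le\eta^2\qquad\text{for all }\mu. \tag{5}$$

*Approximation at every token.* Fix $\varepsilon>0$. Choose distinct $z_1,\dots,z_J\in Q$ such that each $y\in Q$ has a $z_j$ with $|y-z_j|\le\varepsilon$ and $|F(\mu,y)-F(\mu,z_j)|\le\varepsilon$ for all $\mu$. Put
$$\tilde\mu=(1-\beta)\mu+\frac\beta J\sum_j\delta_{z_j}.$$
By uniform continuity, we can choose $\beta\in(0,1)$ so small that $|\sqrt{1-\beta}\,F(\tilde\mu,y)-F(\mu,y)|\le\varepsilon$ for all $\mu,y$.

Take $N$ as in (5) with $\eta=\varepsilon\sqrt{\beta/J}$. Since $\tilde\mu$ gives mass at least $\beta/J$ to $z_j$, we have $|N(\tilde\mu,z_j)-F(\tilde\mu,z_j)|\le\varepsilon$. For a fixed context, each gate acts on the value at a token by a non-expansive map, so $N(\tilde\mu,\cdot)$ is non-expansive. Hence $|N(\tilde\mu,y)-F(\tilde\mu,y)|\le3\varepsilon$ for all $y$, and
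$$N'(\mu,y)=\sqrt{1-\beta}\,N(\tilde\mu,y)$$
is uniformly within $4\varepsilon$ of $F$.

It remains to show that $N'$ is a pooling network. Consider the unit vector $e=(e_0,\dots,e_J)$ with $e_0=\sqrt{1-\beta}$ and $e_j=\sqrt{\beta/J}$ for $j\ge1$. We show by induction that for every intermediate signal $u$ of $N$, a pooling network computes
$$(\mu,y)\mapsto\bigl(e_0u(\tilde\mu,y),\,e_1u(\tilde\mu,z_1),\dots,e_Ju(\tilde\mu,z_J)\bigr).$$
For the input signal this is an affine gate. Affine and ReLU gates of $N$ are simulated block by block, using Lemma 2.

For a gate $S$, let $g=(g_0,\dots,g_J)$ collect the first channels of the blocks. Then $e^\top\Pi g$ is the mean of $u_1(\tilde\mu,\cdot)$ under $\tilde\mu$. So we need to compute $2e(e^\top\Pi g)-g$. In an orthonormal basis of $\mathbb R^{J+1}$ beginning with $e$, this map applies $S$ to the first channel and negates the others. It is thus a pooling network, which completes the induction. Keeping only the first block of the final signal gives $N'$. ∎

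### A.9 Proof of Corollary 15

For $\rho\in\mathcal P(Q\times Q')$, let $F(\rho,\cdot)$ be constantly $\Phi(\mu,z)$, where $\mu$ is the first marginal of $\rho$ and $z$ is the mean of its second marginal. This map is continuous. It satisfies clause 1 of Theorem 14, by the definition of $W_2$ and Jensen's inequality. Apply that theorem, restrict to $\rho=\mu\otimes\delta_z$, and average.

For the last claim, apply (4) to the network and to an optimal plan between $\mu\otimes\delta_z$ and $\mu'\otimes\delta_{z'}$, and use Jensen's inequality again. ∎

### A.10 Proof of Theorem 16

Approximability clearly implies non-expansiveness. For the converse, take the model in which $\Omega=Q^{\mathbb Z^k}$, $\mathcal U$ consists of the unit translations, and $\mathcal M$ consists of the translation-invariant measures. Put $X(\omega)=\omega(0)$ and
$$h(\omega,\omega')=|F(\omega)-F(\omega')|^2-|\omega(0)-\omega'(0)|^2.$$
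By Lemma 7(3), a joining $\kappa$ is invariant under the simultaneous translations $\sigma^i$, $i\in\mathbb Z^k$. We must show that $\int h\,d\kappa\le0$.

For $\xi\in\Omega\times\Omega$, let $\xi^\ell$ be the periodic extension of its restriction to $B=\{0,\dots,\ell-1\}^k$. Non-expansiveness of $F_\ell$ gives $\sum_{i\in B}h(\sigma^i\xi^\ell)\le0$. Given $\eta>0$, choose an integer $d$ such that $h$ differs by at most $\eta$ on arguments that agree on $[-d,d]^k$. Then $|h(\sigma^i\xi)-h(\sigma^i\xi^\ell)|\le\eta$ for all but a fraction at most $2kd/\ell$ of the $i\in B$. Averaging over $i$ and integrating gives
$$\int h\,d\kappa\le\eta+4kd\,\|h\|_\infty/\ell.$$
Letting $\ell\to\infty$ and $\eta\to0$ proves (2). Now apply Theorem 13, noting that the distribution of a uniformly random translate of a periodic image belongs to $\mathcal M$. ∎

### A.11 Proof of Lemma 17

Let $\mathcal B$ be such a subalgebra, and regard functions on $\Theta_h$ as functions on $\Theta$. By the Stone-Weierstraß theorem, $\mathcal B$ contains $C(\Theta_0)$. If it contains $C(\Theta_h)$, then it contains the functions $(y,\mu)\mapsto y_i$ and $(y,\mu)\mapsto\int g\,d\mu$, for $g\in C(\Theta_h)$. These separate the points of $\Theta_{h+1}$, so $\mathcal B$ contains $C(\Theta_{h+1})$. Finally, the union of the algebras $C(\Theta_h)$ is dense in $C(\Theta)$. ∎

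### A.12 Proof of Theorem 18

We need two lemmas. The first passes from weighted to simple graphs.

**Lemma A.2.** *For every graph $G$ with rational weights, there are a simple graph $G'$ without isolated nodes and a map $\psi\colon V'\to V$ that pushes $\pi'$ to $\pi$ and each $P'(v,\cdot)$ to $P(\psi(v),\cdot)$. Consequently, precomposition with $\psi$ preserves norms, intertwines $P$ and $P'$, and satisfies $\theta_{x\circ\psi}=\theta_x\circ\psi$.*

*Proof.* Let $w$ be proportional to a symmetric matrix $a$ of non-negative integers, and let $M$ be its largest entry. On $V'=V\times\{0,1\}\times\mathbb Z/M$, join $(v,0,i)$ to $(v',1,j)$ iff $j-i\in\{0,\dots,a(v,v')-1\}$ modulo $M$. There are $2M$ nodes over each $v$, and each of them has exactly $a(v,v')$ neighbours over $v'$. So the projection $\psi$ is as required. The identity for $\theta$ follows by induction on its components. ∎

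The second lemma passes from finite to measurable graphs.

**Lemma A.3.** *Let $Z$ be compact, and let $(\zeta,\zeta')$ be a $Z\times Z$-valued random variable with symmetric law $\hat w$ and marginal $\hat\pi$. Put $\hat Ph=\mathbb E[h(\zeta')\mid\zeta]$. Let $p_1,p_2\colon Z\to\Theta$ be continuous maps with $\hat P(g\circ p_i)=(\mathbf Pg)\circ p_i$ almost everywhere, for all $g\in C(\Theta)$. If $F$ satisfies clause 2 of Theorem 18, then*
$$\|F\circ p_1-F\circ p_2\|_{L^2(\hat\pi)}\le\|X\circ p_1-X\circ p_2\|_{L^2(\hat\pi)}.$$

*Proof.* For each $j$, partition $Z$ into finitely many Borel cells of diameter at most $1/j$. Let $D_j$ be the associated conditional expectation. Then $D_j\to I$ strongly on $L^2(\hat\pi)$, since the $D_j$ are contractions and converge on continuous functions.

The cells of positive measure form a graph $G_j$, in which the pair $(Y,Y')$ has weight $\hat w(Y\times Y')$. Identify its node signals with step functions on $Z$. Its averaging operator is then $D_j\hat P$. Define features $x_{ij}$ on $G_j$ by evaluating $X\circ p_i$ at one point of each cell.

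We claim that, for $i=1,2$ and all $g\in C(\Theta)$,
$$g\circ\theta_{x_{ij}}\longrightarrow g\circ p_i\qquad\text{in }L^2(\hat\pi)\text{ as }j\to\infty.$$
All these functions are bounded by $\|g\|_\infty$, so the $g$ with this property form a closed unital subalgebra. It contains the coordinates of $X$, by uniform continuity of $X\circ p_i$. It is stable under $\mathbf P$, since by (3)
$$(\mathbf Pg)\circ\theta_{x_{ij}}=D_j\hat P(g\circ\theta_{x_{ij}})\longrightarrow\hat P(g\circ p_i)=(\mathbf Pg)\circ p_i.$$
Lemma 17 now proves the claim. We conclude by passing to the limit in $\|F_{G_j}(x_{1j})-F_{G_j}(x_{2j})\|\le\|x_{1j}-x_{2j}\|$. ∎

We turn to the theorem. Clause 3 implies clause 1 by taking limits. By Lemma A.2, clause 1 implies clause 2 for rational weights. For fixed $V$ and $x$, the map $\theta_x$ depends continuously on $w$, so clause 2 follows for all weights.

Assume clause 2. On $\Omega=\Theta\times\Theta$, define
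$$Rg(s,t)=g(t,s),\qquad\Pi g(s,t)=\int g(s,t')\,d\tau(s)(t'),\qquad S=2\Pi-I.$$
Both $R$ and $S$ are involutions of $C(\Omega)$. Let $\mathcal M$ be the compact convex set of those $w\in\mathcal P(\Omega)$ with
$$\int Rg\,dw=\int\Pi g\,dw=\int g\,dw\qquad\text{for all }g\in C(\Omega).$$
As $\Pi$ commutes with multiplication by continuous functions of $s$, it is the conditional expectation given $s$ under each $w\in\mathcal M$. Thus $R$ and $S$ are isometric for $L^2(w)$.

For a graph with features $x$, precomposition with $\theta_x\times\theta_x$ commutes with $R$ and, by (3), with $\Pi$. Hence it commutes with all edge networks, and $\theta_x\times\theta_x$ pushes the weights of the graph to a member of $\mathcal M$. In particular $\mathcal M$ is non-empty, and $(\Omega,\{R,S\},\mathcal M)$ is a model.

Let $((s,t),(s',t'))$ be distributed according to a joining. Put $\zeta=(s,s')$ and $\zeta'=(t,t')$, and let $p_1,p_2$ be the projections of $Z=\Theta\times\Theta$. By Lemma 7(3), applied to $R$, the law of $(\zeta,\zeta')$ is symmetric. By Lemma 7(4),
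$$\mathbb E[g(t)\mid s,s']=\mathbf Pg(s),\qquad\mathbb E[g(t')\mid s,s']=\mathbf Pg(s')$$
for all $g\in C(\Theta)$. Lemma A.3 therefore gives $\mathbb E|F(s)-F(s')|^2\le\mathbb E|X(s)-X(s')|^2$. This is (2) for the input $(s,t)\mapsto X(s)$ and the target $(s,t)\mapsto F(s)$.

Theorem 13 yields one network with error at most $\varepsilon$ for all $w\in\mathcal M$. On any graph, its output is thus within $\varepsilon$ of $(v,v')\mapsto F_G(x)(v)$. The final application of $\Pi$ is a contraction that fixes this signal, which proves clause 3. ∎

### A.13 Proof of Proposition 19

By Theorem 11, it suffices to show that $E_K$ is admissible iff $KP=PK$. Commutation implies admissibility by Lemma 7(1).

Conversely, the map $J(g,h)=(Ph,-Pg)$ is a skew-adjoint contraction. So $(I+tJ)/\sqrt{1+t^2}$ is a contractive polynomial filter for every real $t$. If $E_K$ is admissible, then
$$E_K(g+tPh)+E_K(h-tPg)\le(1+t^2)\bigl(E_K(g)+E_K(h)\bigr).$$
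Equality holds at $t=0$, so the coefficient of $t$ on the left vanishes. With $L=I-K$, this says that $\langle g,LPh\rangle=\langle h,LPg\rangle=\langle g,PLh\rangle$ for all $g,h$. Hence $KP=PK$. ∎

### A.14 Proof of Theorem 20

The operator $P$ is self-adjoint on $L^2(\pi)$, has spectrum in $[-1,1]$, and preserves integrals. Thus
$$\|F^r_G(x)\|^2=\|z\|^2-\|Pz\|^2=\langle x,(I-P^2)c_r(P)^2x\rangle\le\|x\|^2, \tag{6}$$
because $(1-\cos^2\alpha)\,c_r(\cos\alpha)^2=\sin^2(r\alpha)$. Standard deviation is a seminorm, so $|F^r_G(x)-F^r_G(x')|\le F^r_G(x-x')$ at every node, where we use the defining formula for arbitrary real features. Hence $F^r_G$ is non-expansive.

Let $\lambda=\cos(\pi/2r)$. Let $G$ be the path on four nodes with edge weights proportional to $\lambda,1-\lambda,\lambda$, and put $x=(1,\lambda,-\lambda,-1)$. Then $Px=\lambda x$, so
$$E_P(x)=(1-\lambda)\|x\|^2.$$
Put $f=F^r_G(x)$. By (6) and the choice of $\lambda$, we have $\|f\|=\|x\|$. The end nodes have only one neighbour, so by symmetry $f=(0,b,b,0)$ for some $b$. At the inner nodes $Pf=(1-\lambda)b$, and therefore
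$$E_P(f)=\lambda\|f\|^2=\lambda\|x\|^2.$$

By Lemma 7(1), a polynomial filter multiplies $\sqrt{E_P}$ by at most its operator norm. By (1), a map applied at each node multiplies it by at most its Lipschitz constant. So if $N$ has bound $r/4$, then
$$\|N(x)-f\|\ge\frac{\sqrt{E_P(f-N(x))}}{\sqrt2}\ge\frac{\sqrt{E_P(f)}-\frac r4\sqrt{E_P(x)}}{\sqrt2}. \tag{7}$$
Since $r\ge2$, we have $\|x\|\ge\lambda\ge1/\sqrt2$ and $\sqrt\lambda>0.84$. Moreover $1-\lambda\le\pi^2/(8r^2)$, so $\frac r4\sqrt{1-\lambda}<0.28$. The right side of (7) thus exceeds $(0.84-0.28)/2>1/4$.

Finally, keep $r$ fixed and vary $\lambda$ in the definitions of $G$ and $x$. The right side of (7) varies continuously, so it exceeds $1/4$ for some rational $\lambda$. Its value is unchanged on passing to the simple graph of Lemma A.2, on which (7) holds by the same argument. ∎
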